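\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ov}{\overline}
\newenvironment{proof}{\noindent{\bf Proof}\quad}{\hfill$\square$\par\vspace{0.3cm}}

\title{\bf On ordered 1-factorisations of complete graphs and the Carry-over Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A round robin tournament is balanced for carry-over effects if, for each ordered pair $(x,y)$ of distinct teams, it happens exactly once that some team plays $x$ in one round and $y$ in the next, the rounds being read cyclically. Such tournaments were known to exist when the number of teams is a power of $2$, and for $20$ and $22$ teams. It is proved that they exist for every sufficiently large even number of teams.
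\end{abstract}

\section{Introduction}

The question of balancing carry-over effects in a tournament was raised by Russell \cite{Rus} in 1980. Let $n$ be even, and call the vertices of $K_n$ {\em teams}. A {\em tournament} of order $n$ is a $1$-factorisation of $K_n$ together with a cyclic ordering of its $n-1$ factors, which are called {\em rounds}. If a team $t$ plays $x$ in one round and $y$ in the next, then the tournament contains the {\em arc} $(x,y)$, {\em via} $t$. The idea is that $y$ profits from whatever effect $x$ had on $t$.

A tournament contains $n(n-1)$ arcs, counted with multiplicity, and it is {\em balanced} if every ordered pair of distinct teams occurs exactly once as an arc. The {\em Carry-over Problem} asks for which $n$ there is a balanced tournament of order $n$. The sum of the squares of the multiplicities of the arcs is the {\em carry-over effects value} of a tournament. It is at least $n(n-1)$, with equality precisely for balanced tournaments.

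Russell \cite{Rus} used finite fields to construct balanced tournaments when $n\geq 4$ is a power of $2$, and conjectured that there are no other orders. Anderson \cite{And} disproved this with examples of orders $20$ and $22$. There is no example of order $6$. A connection with neofields is described in \cite{Kee}, searches for small carry-over effects values are reported in \cite{GueRib}, and the usual circle method is shown to give the largest possible value in \cite{LamFicGooSpi}. See \cite{KenKnuRibUrr} for further references. As far as we know, the powers of $2$ were the only known infinite family of orders.

We prove that there is a balanced tournament of every sufficiently large even order (see Theorem \ref{main}). This settles the Carry-over Problem for all but finitely many orders. The threshold given by the proof is very large, and we do not compute it.

The approach has some resemblance to the work of Alspach, Bryant, Horsley, Maenhaut and Scharaschkin \cite{ABHMS} on the Oberwolfach Problem. They use arithmetic modulo a prime to split a complete graph into isomorphic factors of small degree. Each factor is then factorised by means of short pieces with a fixed boundary pattern, so that the pieces can be strung together and any piece can be exchanged for another. Our factors are parallel classes of lines over $\Z_p$, our pieces are copies of Russell's tournament, and the boundary consists of the first and last rounds. In Section \ref{secBlocks} we string the pieces together to obtain an almost balanced partial tournament. In Sections \ref{secSwitches} and \ref{secDefects} we use the freedom to exchange pieces to repair it, and the proof is completed in Section \ref{secMain}. The idea of repairing an algebraic template by writing the error as a signed sum of local modifications comes from Keevash \cite{Kev}. The only outside results needed are the prime number theorem and the Local Lemma.

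\section{Factorising complete graphs into blocks of rounds}\label{secBlocks}

Let $q\geq 2^8$ be a power of $2$, let $g$ be a primitive element of $\F_q$, and let $W$ be the additive subgroup $\{0,1,g^{-1},1+g^{-1}\}$. Let $X=\{\alpha_i:i\in\F_q\}$ be a set of $q$ rational numbers. The four-element subsets of $X$ that are indexed by the cosets of $W$ are called {\em clusters}. We shall choose $X$ in Section \ref{secSwitches}, independently of $n$, and all constants implied by the $O$-notation depend only on $X$.

Throughout, $p$ is a prime so large that the finitely many non-zero rationals arising in our constructions are defined and non-zero modulo $p$. Put $V=X\times\Z_p\subseteq\Z_p^2$. A point $(\alpha,\eta)$ has {\em abscissa} $\alpha$ and {\em height} $\eta$, and we say that it lies in the cluster containing $\alpha$. A {\em line} of $\Z_p^2$ is the graph of a function $\alpha\mapsto s\alpha+c$, and we identify it with that function. Thus lines are never vertical, each contains $q$ points of $V$, and two points with different abscissae lie on exactly one line. We use the word {\em pair} for either an edge or an arc.

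\subsection{Rounds on a single line}

An {\em arrangement} of a line is a permutation $\pi$ of $\F_q$ such that $\pi(i+w)=\pi(i)+w$ for all $i\in\F_q$ and $w\in W$. It defines rounds $0,1,\ldots,q-2$ on the line. In round $\tau$, the point with abscissa $\alpha_{\pi(i)}$ plays the point with abscissa $\alpha_{\pi(i+g^\tau)}$. This is Russell's tournament, cut open between its last and first rounds. We call $0$ and $q-2$ the {\em end rounds}.

\begin{lemma}\label{oneline}
The following hold for the rounds on a line.
\begin{itemize}
\item[{\rm(1)}] The end rounds do not depend on $\pi$, and their edges lie within clusters.
\item[{\rm(2)}] Every edge on the line occurs once. The arcs that occur are those from abscissa $\alpha_i$ to abscissa $\alpha_k$ with $i+k\notin\{0,1+g^{-1}\}$, and each occurs once.
\item[{\rm(3)}] Let $U$ be the $\F_2$-span of $g,g^2,\ldots,g^6$. Any map from a subset of $U$ to $\F_q$ which sends distinct elements into distinct cosets of $W$ extends to an arrangement.
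\end{itemize}
\end{lemma}

\begin{proof}
Part (1) holds because $g^0$ and $g^{q-2}=g^{-1}$ lie in $W$. For (2), the elements $g^\tau$ are the non-zero elements of $\F_q$, the elements $g^\tau+g^{\tau+1}$ with $0\leq\tau\leq q-3$ are the non-zero elements other than $1+g^{-1}$, and $\pi$ preserves the relation $i+k=1+g^{-1}$. For (3), an arrangement may permute the cosets of $W$ arbitrarily and translate each of them independently. The elements of $U$ lie in distinct cosets because $g^{-1},1,g,\ldots,g^6$ are linearly independent over $\F_2$.
\end{proof}

\subsection{Joining the blocks}

For each $s\in\{0,1,\ldots,p-1\}$, the lines of slope $s$ partition $V$. Giving each of them the identity arrangement produces a {\em block} of $q-1$ rounds on $V$, denoted by $(s,0),\ldots,(s,q-2)$.

Let $u$ be an integer with $0\leq u\leq p-3$, and let $\gamma$ be a primitive root modulo $p$ other than $2$ and $1/2$. For $k=1,\ldots,p-1-u$, the $k$th {\em vertical round} matches $(\alpha,\eta)$ with $(\alpha,\gamma^k-\eta)$ and leaves the points of height $\gamma^k/2$ idle. (Ordering by powers of a primitive root is a standard device in group sequencing problems; see \cite{FriGorMil}.) Let $\cT$ be the cyclic sequence consisting of blocks $0,1,\ldots,p-1$ followed by the vertical rounds. It has $qp-u-1$ rounds.

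In a cyclic sequence of matchings, a {\em hole} is a team together with a round in which it has no opponent, and a pair is {\em missing} if it does not occur.

\begin{lemma}\label{partial}
For each sufficiently large even $n$ there is a prime $p$ such that $u=qp-n$ satisfies $2q\leq u=o(p)$ and the following holds. There is a set $Z\subseteq\Z_p^2$ of at most $u+2q$ points such that $V_0=V\setminus Z$ has $n$ elements, and a cyclic sequence $\cS$ of $n-1$ matchings on $V_0$, obtained from $\cT$ by deleting teams and edges, such that
\begin{itemize}
\item[{\rm(1)}] no pair occurs twice in $\cS$;
\item[{\rm(2)}] each round has $O(u)$ holes, and each team is in $O(u)$ holes and $O(u)$ missing pairs; and
\item[{\rm(3)}] no edge has been deleted from a line that avoids $Z$.
\end{itemize}
\end{lemma}

\begin{proof}
The prime number theorem provides $p$. No edge occurs twice in $\cT$, so we consider the arcs. Say that an arc from abscissa $\alpha_i$ to abscissa $\alpha_k$ has {\em type} $i+k$. By Lemma \ref{oneline}, the arcs within blocks are distinct and are precisely those whose type is not $0$ or $1+g^{-1}$.

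Between blocks $s$ and $s+1$, the arc via a point of abscissa $\alpha_i$ goes from abscissa $\alpha_{i+g^{-1}}$ to abscissa $\alpha_{i+1}$, and the height increases along it by
$$s(\alpha_{i+1}-\alpha_{i+g^{-1}})+\alpha_{i+1}-\alpha_i.$$
This determines $s$, so these arcs are distinct, and they have type $1+g^{-1}$. The arcs between vertical rounds $k$ and $k+1$ have type $0$ and height difference $\gamma^k(\gamma-1)$, so they too are distinct.

There remain the {\em junction arcs}, which arise where a vertical round is next to a block. They have type $g^{-1}$ at one junction and type $1$ at the other, and each repeats exactly one arc within a block. At either junction, the ends of the arc via $(\alpha_i,\eta)$ have heights $\eta+c$ and $c'-\eta$, where $c$ and $c'$ do not depend on $\eta$. So as $\eta$ varies these arcs lie on distinct lines through a common midpoint. There are at most $2q$ such midpoints in all.

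Delete $u$ teams from $V$, including every midpoint that lies in $V$, and let $Z$ consist of the deleted teams and the midpoints. For each junction arc, its copy within a block is produced by two edges in consecutive rounds. Delete one of these that is not in an end round, if it is still present. This gives $\cS$, and (1) and (3) hold.

A team of $V_0$ lies on at most one line through each point of $Z$, and a block has one line through each point of $Z$. The bounds on holes follow. The number of missing edges at a team $x$ equals its number of holes. The number of missing arcs leaving $x$ equals its number of holes plus the number of rounds in which its opponent $t$ has a hole in the next round. The latter can happen in three ways.
\begin{itemize}
\item The next opponent $z$ of $t$ was deleted. Then $(x,z)$ is an arc of $\cT$, so this happens at most $2u$ times.
\item The team $t$ is idle in vertical round $k+1$. Unless $k=0$, the height of $x$ is $\gamma^k(1-\gamma/2)$, which determines $k$.
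\item The next edge at $t$ was deleted because of a junction arc. Then $x$ lies on the same line as that edge, so this happens $O(1)$ times.
\end{itemize}
Arcs entering $x$ are counted in the same way, using $\gamma\neq 1/2$. This proves (2).
\end{proof}

Call a line {\em free} if it avoids $Z$. By Lemma \ref{oneline}, we may change the arrangement of any free line without changing the pairs or the holes of $\cS$.

\section{Switches on parallel lines}\label{secSwitches}

When a round is understood, $v^-$ and $v^+$ denote the opponents of $v$ in the previous and next rounds. A {\em patch} is an edge $\{a,b\}$ of a round on a line, not an end round, together with its four {\em neighbours} $a^-,a^+,b^-,b^+$. By Lemma \ref{oneline}(3), any six points of a line that lie in different clusters can be made into a patch in round $2$, or in round $5$, with their roles prescribed. A line can also carry a patch in round $2$ and a patch in round $5$ whose edges have a common end, provided the eleven points lie in different clusters.

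Given patches in the same round on two parallel lines, a {\em switch} replaces their edges $\{a,b\}$ and $\{a',b'\}$ by $\{a,b'\}$ and $\{a',b\}$. Its {\em effect} is the sum of the pairs gained minus the sum of the pairs lost. Each of the four teams $v$, whose opponent changes from $y$ to $y'$ say, contributes the arcs
\begin{equation}\label{effect}
(v^-,y')-(v^-,y)+(y',v^+)-(y,v^+).
\end{equation}
A signed sum of pairs is {\em null} if, at every point, the coefficients of the incident edges sum to zero, as do those of the arcs leaving the point and those of the arcs entering it. Effects are null. For arcs, and also for edges, we write
$$E(x,x';y,y')=(x,y')+(x',y)-(x,y)-(x',y').$$

We shall design sets of switches with effect $E(x,x';y,y')$ in the plane $\Q^2$, and later copy them into $V$. Let $y,y',m$ be non-collinear points of $\Q^2$ with distinct abscissae, and write $\ov P=y+y'-P$ for each point $P$. Take points $A_1$ on the line $my$, $A_2$ on the line $my'$, and $B_2$ anywhere. Put $B_1=y$, so that $\ov{B_1}=y'$, and let
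$$\cA=\{A_1,\ov{A_1},A_2,\ov{A_2}\},\qquad \cB=\{B_1,\ov{B_1},B_2,\ov{B_2}\}.$$
A star denotes the interchange of the subscripts $1$ and $2$. For $A\in\cA$ and $B\in\cB$, define four points on the line $AB$ by
$$A^-=AB\cap A^*\,\ov B,\qquad A^+=AB\cap\ov{A^*}\;\ov B,\qquad B^-=AB\cap\ov A\,B^*,\qquad B^+=AB\cap\ov A\;\ov{B^*}.$$
These points depend on both $A$ and $B$. On each of the lines $A_1B_1=my$ and $A_2\ov{B_1}=my'$ we have $A^-=m$. We call the sixteen lines $AB$, with six points on each, a {\em pattern}. Its points other than $y,y',m,\ov m$ are its {\em extra points}.

\begin{lemma}\label{pattern}
For any finite set $N\subseteq\Q$, the points $A_1,A_2,B_2$ can be chosen so that no three points of $\cA\cup\cB$ are collinear, no line $AB$ is vertical, the six points on each line $AB$ exist and are distinct, and no extra point has its abscissa in $N$.
\end{lemma}

\begin{proof}
Let $A_1$ and $A_2$ vary on their lines and let $B_2$ vary in the plane. Each requirement says that some rational function of these four parameters is non-zero, so it suffices to see that none of the functions vanishes identically.

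The points $y,m,y',\ov m$ form a parallelogram, and each side contains one point of $\cA$. So in general no three points of $\cA\cup\cB$ are collinear. The four sides are not vertical, and each of the other twelve lines $AB$ turns when a suitable parameter is varied.

A point $B^\pm$ is the intersection of a line through $y$ or $y'$ with a line through $B_2$ or $\ov{B_2}$. Moving $B_2$ turns the second line and fixes the first. A point $A^\pm$ is the intersection of a line through $A_1$ or $\ov{A_1}$ with a line through $A_2$ or $\ov{A_2}$. Moving $A_i$ turns one of these and fixes the other, unless the line to be turned is a side of the parallelogram. Both lines are sides only when the point is $m$ or $\ov m$. Hence all the points exist in general, and each extra point can be made to slide along a non-vertical line, so that its abscissa is not constant.

On a line $AB$ the points $A,B,A^-,A^+$ are distinct, because no three points of $\cA\cup\cB$ are collinear, and so are $A,B,B^-,B^+$. Finally, if $B\in\{y,y'\}$, then moving $B_2$ moves $B^\pm$ but not $A^\pm$. Otherwise, moving $A^*$ moves $A^\pm$ but not $B^\pm$.
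\end{proof}

We can now choose $X$. Let $Y=\{10^k:1\leq k\leq 4000\}$, divided in any way into $1000$ clusters. These numbers and clusters, and the points lying in them, are called {\em core}. Each choice of a core cluster made below has to avoid far fewer than $1000$ clusters.

For each ordered triple $(\beta,\beta',\xi)$ of distinct elements of $Y$, put
\begin{equation}\label{triangle}
y=(\beta,0),\qquad y'=(\beta',0),\qquad m=(\xi,1),
\end{equation}
and fix two patterns on these points. The abscissa $\beta+\beta'-\xi$ of $\ov m$ is not in $Y$. By applying Lemma \ref{pattern} to one pattern at a time, we ensure that the abscissae of the extra points of each pattern avoid $Y$, all the numbers $\beta+\beta'-\xi$, and the abscissae of the extra points of all other patterns. Put each non-core abscissa of a point of a pattern into a cluster of its own, together with three new rationals. Add further clusters of new rationals until the total number of elements is a power of $2$. This is $X$.

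A {\em gadget} is a set of switches drawn in $\Q^2$. That is, it consists of distinct non-vertical lines, grouped into parallel couples, with a patch marked on each. The six points of each patch must have their abscissae in different clusters of $X$. The effect of a gadget is the sum of the effects of its switches.

\begin{lemma}\label{gadgets}
Let $y,y',m$ be as in {\rm(\ref{triangle})}, with $\beta,\beta',\xi$ in different core clusters. Let $x'$ be a point of $my'$ in a fourth core cluster, and let $x$ be either $m$ or a point of $my$ with abscissa in $X\setminus Y$.
\begin{itemize}
\item[{\rm(1)}] There is a gadget whose effect is $E(x,x';y,y')$ on arcs and zero on edges. The same is true with all the arcs reversed.
\item[{\rm(2)}] There is a gadget whose effect on edges is $E(x,x';y,y')$. Each arc in its effect has its ends in different clusters, at least one of them core. Its neighbours can be chosen outside any $20$ given clusters.
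\end{itemize}
In each case $(x,y)$ and $(x',y')$ are removed by the patches on $my$ and $my'$, and $y'$ is an end of the edge of the patch on $my'$. Moreover, the lines carrying patches, the lines joining the ends of the positive pairs of the effect, and the line $yy'$ are all different, except that $xy'=my'$ when $x=m$.
\end{lemma}

\begin{proof}
For (1), take one of the two patterns. On each line $AB$ use the patch with edge $\{A,B\}$ and neighbours $A^\pm,B^\pm$, and switch it with the patch on the parallel line $\ov A\,\ov B$. The edge $\{A,B\}$ is lost in this switch and regained in the switch on $A\ov B$ and $\ov AB$. So the effect on edges is zero.

On $AB$ the opponent of $A$ changes from $B$ to $\ov B$, and on $A^*\ov B$ the opponent of $A^*$ changes from $\ov B$ to $B$. These two teams have the same previous opponent, so their first two terms in (\ref{effect}) cancel. In the same way, the terms involving $A^+$, $B^-$ and $B^+$ cancel against terms from $\ov{A^*}\;\ov B$, $\ov AB^*$ and $\ov A\;\ov{B^*}$ respectively. So the total effect is zero.

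Now replace $m$ by $x$ in the patch on $my$, and by $x'$ in the patch on $my'$. The terms that no longer cancel are exactly $E(x,x';y,y')$. The points of each patch lie in different clusters, except possibly when $x$ is not core and shares a cluster with an extra point. This can happen for at most one of the two patterns, and we use the other.

The lines of the pattern through $y$, other than $my'$'s parallel $\ov{A_2}y$, meet $my'$ in $m$, in $A_2$ and in the point $A^+$ of $my'$. So $x'y$ is not a line of the pattern. Similarly $xy'$ is not one unless $x=m$, and $yy'$ is not one. The remaining distinctness claims are immediate. Interchanging previous and next opponents throughout reverses the arcs.

For (2), switch $\{x,y\}$ and $\{\ov m,y'\}$ on the parallel lines $my$ and $\ov my'$ to obtain $\{x,y'\}$ and $\{\ov m,y\}$. Also switch $\{x',y'\}$ and $\{\ov m,y\}$ on the parallel lines $my'$ and $\ov my$ to obtain $\{x',y\}$ and $\{\ov m,y'\}$. The effect on edges is as required. Choose the sixteen neighbours one at a time, each in a core cluster that is not forbidden and not yet used. Each neighbour lies in exactly one new arc, which joins it to a fixed point on the parallel line. Different choices of the neighbour give different joining lines, so we can avoid all the lines that have already been named.
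\end{proof}

\section{Cancelling defects}\label{secDefects}

Let $\cS$ be as in Lemma \ref{partial}. We describe the repair of $\cS$ in terms of {\em variables}, which are independent uniformly random elements of $\Z_p$. Their values will be fixed in Section \ref{secMain}. A {\em formal point} has a fixed abscissa in $X$ and a height which is an affine function of the variables. A {\em formal line} has a slope and an intercept which are affine functions of the variables. Two different formal lines coincide with probability at most $1/p$.

A formal line is {\em spread} if it is uniformly distributed either over all lines, or over the lines through one team $z\in V_0$. In the second case it is {\em anchored} at $z$. A formal point on a spread line is either the anchor or has uniformly distributed height. A pair of formal points is {\em good} if its ends lie in different clusters, at least one end is core, and the line joining them is spread. The pair is anchored where this line is.

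A {\em plan} is a list of alterations to $\cS$, described by formal points, together with a list of {\em reserved} formal lines. Its {\em defect} is the total effect of the alterations minus the sum of the missing pairs of $\cS$. We keep the defect as a list of positive and negative pairs. A plan is {\em good} if it has the following properties.
\begin{itemize}
\item[(P1)] The defect is null and all its pairs are good.
\item[(P2)] The reserved lines are different formal lines. They are the lines on which alterations are made and, for each positive pair of the defect, the line joining its ends. All are spread, except for the {\em filling lines} introduced below.
\item[(P3)] There are $O(up)$ reserved lines and pairs in the defect, and $O(u)$ of them are anchored at any one team. Each depends on $O(1)$ variables, and each variable affects $O(1)$ of them.
\end{itemize}
The line reserved for a positive pair will later carry the patch that removes the pair.

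\subsection{Filling holes and supplying missing pairs}

\begin{lemma}\label{start}
There is a good plan which fills all the holes of $\cS$.
\end{lemma}

\begin{proof}
{\em Filling the holes.} Each round has an even number of holes, and we group them into couples. For a couple $x,x'$ in round $r$, consider the at most six teams consisting of $x$, $x'$ and their opponents in the adjacent rounds. Choose six core clusters which contain none of these teams, and which do not contain two numbers whose mean is the abscissa of one of these teams. (The pairwise sums of $Y$ are distinct, so the second condition excludes at most six clusters.) Choose disjoint sets of clusters for couples in consecutive rounds that share a team.

Let $h$ be a new variable. If $r$ is vertical, let $e$ be a point of height $h$ in a chosen cluster, and let $f$ be its opponent in round $r$. If $r=(s,\tau)$, reserve the {\em filling line} $\alpha\mapsto s\alpha+h$. Arrange it so that some edge $\{e,f\}$ of round $\tau$, and the opponents of $e$ and $f$ in the adjacent rounds on this line, lie in the chosen clusters. In both cases $e,f,e^\pm,f^\pm$ lie in the chosen clusters, since end rounds and vertical rounds preserve clusters, and each has height $\pm h$ plus a constant. The {\em filling} replaces $\{e,f\}$ by $\{x,e\}$ and $\{x',f\}$. It gains these two edges and the arcs
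$$(x^-,e),\quad (e,x^+),\quad (e^-,x),\quad (x,e^+),$$
together with the corresponding arcs for $x'$ and $f$. Here $x^\pm$ is a point of another filling if $x$ has a hole in that round too, and such an arc is counted only once. The filling loses $\{e,f\}$ and the four arcs via $e$ and $f$.

After all the fillings the defect is null. Indeed, at the teams of $V_0$ the new pairs match the counts of missing pairs in the proof of Lemma \ref{partial}, and at the formal points of a filling each pair gained replaces a pair lost. The positive pairs are good, since each joins a point of uniform height to a team of $V_0$ or to an independent point of uniform height. Reserve their lines.

We check that the reserved lines are different. It suffices to compare lines that depend on the same variable $h$. As $h$ varies, the filling line keeps its slope, while each of the others turns about the other end of its pair. Lines turning about different points are different. If two turn about the same point, then that point is a team $z$ of $V_0$, and the two moving ends are different formal points. This is because $\cS$ repeats no edge and $e,f,e^-,e^+$ are different, as are $e,f,f^-,f^+$. Since the moving ends have heights $\pm h$ plus a constant, the two slopes could agree identically only if the abscissa of $z$ were the mean of their abscissae. This was excluded.

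\vspace{0.2cm}
{\em Supplying the missing pairs.} The negative pairs need not yet be good, so we create each of them explicitly. Let $(x,y)$ be one. Its ends are different formal points, and each is a team of $V_0$ or has uniform height. Let $s$ and $h$ be new variables. Let $\ell_x$ and $\ell_y$ be the lines of slope $s$ through $x$ and $y$, and let $\ell$ be the line $\alpha\mapsto s\alpha+h$. In what follows, all the points involved other than $x$ and $y$, including neighbours, are placed in different core clusters that contain neither $x$ nor $y$. Lemma \ref{oneline}(3) allows this.

If the pair is an edge, take edges $\{x,x'\}$ on $\ell_x$, $\{y,y'\}$ on $\ell_y$ and $\{t,t'\}$ on $\ell$, all in round $(s,2)$. Replace them by $\{x,y\}$, $\{x',t\}$ and $\{y',t'\}$.

If the pair is an arc, take a point $t$ on $\ell$. In round $(s,2)$ switch the edge at $t$ with the edge at $x$ on $\ell_x$, so that $t$ plays $x$. In round $(s,3)$ switch the edge at $t$ with the edge at $y$ on $\ell_y$, so that $t$ plays $y$.

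In either case the pair $(x,y)$ is gained, and we cancel it from the defect. The pairs lost lie on $\ell$, $\ell_x$ or $\ell_y$. The other pairs gained each join a point of $\ell$ to a point of $\ell_x$ or $\ell_y$, except for the four arcs $(x^-,y)$, $(y,x^+)$, $(y^-,x)$, $(x,y^+)$ in the case of an edge. No two of them have the same two ends. Reserve $\ell,\ell_x,\ell_y$ and the lines of these new positive pairs.

Each of these lines either joins a point of $\ell$ to a point that does not depend on $h$, or passes through $x$ or $y$ with a uniformly random slope, or is $\ell$. So they are spread, and the new pairs are good. Each depends on $s$ or $h$, so it differs from all lines reserved earlier. Lines joining different pairs of points on the same two parallel lines are different. As $h$ varies, lines from $\ell$ to $\ell_x$ and lines from $\ell$ to $\ell_y$ turn about different points, while the lines of the four exceptional arcs stay fixed. So (P1) and (P2) hold.

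Each couple of holes and each missing pair of $\cS$ has given rise to $O(1)$ variables, pairs and lines. A line is anchored at $z$ only if it arises from a hole of $z$, a hole of an opponent of $z$ in an adjacent round, or a missing pair at $z$. So (P3) follows from Lemma \ref{partial}(2) and the count of missing arcs in its proof.
\end{proof}

\subsection{Removing the defect}

We first explain how to {\em place} a gadget. Let $P_1,P_2,P_3$ be non-collinear points of $\Q^2$ with distinct abscissae, and suppose we are given a triple of formal points with the same abscissae. There is a unique map
$$\Phi(\alpha,\eta)=(\alpha,\;c_0+c_1\alpha+t\eta)$$
taking $P_1,P_2,P_3$ to this triple, and $c_0,c_1,t$ are affine functions of the three heights. The map preserves abscissae, incidence and parallelism. So it takes a gadget to a set of switches, whose effect is the image of the effect of the gadget. We put these switches in round $2$ of their blocks unless stated otherwise.

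Let $\lambda_0$ be the line $P_1P_2$. For any line $\lambda$ we have
\begin{equation}\label{image}
\Phi(\lambda)=\Phi(\lambda_0)+t(\lambda-\lambda_0),
\end{equation}
and $t$ is a non-zero constant multiple of the height of $\Phi(P_3)$ above $\Phi(\lambda_0)$. Suppose that $\Phi(\lambda_0)$ is spread and that the height of $\Phi(P_3)$ is a new variable. Then $t$ is uniform and independent of $\Phi(\lambda_0)$, and (\ref{image}) gives the following facts.
\begin{itemize}
\item[(F1)] Different lines have different images.
\item[(F2)] Every image is spread, and it is anchored at $z$ only if $\Phi(\lambda_0)$ is.
\item[(F3)] The image of a line other than the three sides of the triangle $P_1P_2P_3$ depends on all three heights.
\end{itemize}
For (F2), if $\Phi(\lambda_0)$ is anchored at $z$, then $\Phi(\lambda)$ is anchored at $z$ when $\lambda-\lambda_0$ vanishes at the abscissa of $z$, and is uniform over all lines otherwise. For (F3), apply (\ref{image}) to each side in turn.

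\begin{lemma}\label{cancel}
A good plan can be extended to a good plan whose defect contains no edges. A good plan whose defect contains no edges can be extended to a good plan whose defect is empty.
\end{lemma}

\begin{proof}
We prove the two statements together. For the first we work with the edges of the defect and the gadgets of Lemma \ref{gadgets}(2). For the second we work with the arcs and the gadgets of Lemma \ref{gadgets}(1). In the first case the arcs in the effects of the gadgets are simply added to the defect.

Since the defect is null, the pairs under consideration can be partitioned into closed walks $x_1,y_1,x_2,y_2,\ldots$ in which each $(x_k,y_k)$ is positive and each $(x_{k+1},y_k)$ is negative. Call the $x_k$ {\em tails} and the $y_k$ {\em heads}. Different visits to the same point are treated as different vertices.

There are two phases. In each we introduce {\em new} points, which are core and whose heights are new variables, and we place gadgets on triples. Each triple contains a new point, and if it contains only one, then its other two points form a good pair. So (F1)--(F3) apply. A {\em side} of a triple is a two-element subset of it. Each phase will satisfy the following condition.
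\begin{itemize}
\item[($*$)] For each non-empty set $N$ of new points, all the triples and sides whose set of new points is exactly $N$ are contained in a single triple.
\end{itemize}

We reserve the images of the lines carrying patches and of the lines of the positive pairs of the effects. A line along a side is reserved only once, and is not reserved again if it belongs to a positive pair of the old defect. By (F3), each newly reserved line depends on exactly the new points of its triple or its side, and it depends on at least one. So it differs from all lines reserved earlier. If two of the new lines depend on the same new points, then by ($*$) they come from a single triple, and they are different by (F1) and Lemma \ref{gadgets}. By (F2) they are spread. Thus (P2) is preserved, and all pairs added to the defect are good.

\vspace{0.2cm}
{\em Phase 1: removing the vertices that are not core.} Let $x$ be such a vertex. We may suppose it is a tail, since heads are treated symmetrically using the reversed gadgets. Let $(x,v_0)$ and $(x,v_3)$ be the positive and negative pairs at $x$ in its walk. These are good, so $v_0$ and $v_3$ are core. Take new points $v_1$ and $v_2$ in different clusters that contain neither $v_0$ nor $v_3$.

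For $k=0,1,2$, place a gadget on the triple $(x,v_k,v_{k+1})$, with these points playing the roles of $x,y,y'$ in Lemma \ref{gadgets}, and with $m$ and $x'$ in two further core clusters. Its effect is $E(x,z_k;v_k,v_{k+1})$, where $z_k$ is the image of $x'$. The sum of the three effects is
$$(x,v_3)-(x,v_0)+\sum_{k=0}^2\big((z_k,v_k)-(z_k,v_{k+1})\big).$$
So $x$ is replaced in its walk by the core vertices $z_0,v_1,z_1,v_2,z_2$. The three triples have $\{v_1\}$, $\{v_1,v_2\}$ and $\{v_2\}$ as their sets of new points, and ($*$) holds. Do this for every vertex that is not core.

\vspace{0.2cm}
{\em Phase 2: filling each walk with quadrilaterals.} All vertices of the walks are now core, and we call them {\em old}. We make each walk the boundary of a disc divided into quadrilateral faces. Its vertices will be tails and heads, with every edge joining a tail to a head.

First, on each pair $(x,y)$ of the walk attach an {\em ear}, which is a face $x,\hat y,\hat x,y$ with a new head $\hat y$ and a new tail $\hat x$. This leaves a cycle $v_1,\ldots,v_{2M}$ in which every third vertex is old. Next take new points $w_1,\ldots,w_{2M}$ and add the {\em ring} of faces $v_k,v_{k+1},w_{k+1},w_k$, with subscripts modulo $2M$. Finally add the {\em ladder} of faces $w_k,w_{k+1},w_{2M-k},w_{2M+1-k}$ for $k=1,\ldots,M-1$. Choose the abscissae of the new points greedily so that the four vertices of each face lie in different clusters.

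Orient the faces coherently, and give an edge of a face a sign according to whether it is traversed from tail to head or from head to tail. The interior edges cancel. So the negative of the walk is a sum of terms $E(x,x';y,y')$, one for each face, where $x,x'$ are the tails and $y,y'$ are the heads of the face. Each interior edge is removed by one face and added by another. Each positive pair of the walk is removed by its ear, and each negative pair is added by its ear.

For each face, let $w$ be the point of the line $xx'$ with a chosen abscissa in a fifth core cluster. Then
$$E(x,x';y,y')=E(x,x';y,w)+E(x',x;y',w).$$
Both terms are instances of Lemma \ref{gadgets} in which the first argument is the point $m$. Place a gadget for the first term on the triple $(x,x',y)$, in round $2$. Place a gadget for the second term on the triple $(x,x',y')$, in round $5$. The pair $(x,w)$ is added by the first and removed by the second, and the reverse holds for $(x',w)$.

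The line $xx'$ carries one patch from each gadget, and the edges of these two patches share the end $w$. The eleven points of the two patches lie in different clusters. For arcs this is because the two gadgets use different patterns, and for edges we choose the neighbours to make it so. Hence the line can be arranged to carry both patches. No other face has the tails $x$ and $x'$, and a line along an edge of the disc carries a patch only for the face that removes that edge. So every other line carries at most one patch.

It remains to check ($*$). Each triple consists of the two tails and one head of a face. Two faces that share a new point share at most one further vertex, and if they do, then they share an edge. So a triple of new points lies in only one face.

Two new points lie in at most one triple with an old vertex. If they are the tails of a face, this is because no face has two old heads. If they form an edge, it is because at most one of the two faces on that edge has an old vertex.

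A point $w_k$ shares faces with only one old vertex, because exactly one of $v_{k-1},v_k,v_{k+1}$ is old. In an ear on $(x,y)$, the point $\hat y$ forms a side with no old vertex except $x$. The point $\hat x$ forms sides with no old vertices except $x$ and $y$, and both of these sides lie in the triple $(x,\hat x,y)$. This is the only type of triple with two old vertices. Thus ($*$) holds.

\vspace{0.2cm}
All the pairs under consideration have now been cancelled, and the defect is still null. In each phase every vertex lies in $O(1)$ triples and every gadget has bounded size. By (F2), a new line is anchored at $z$ only if its triple contains an old vertex which is an end of a pair anchored at $z$. So (P3) is preserved.
\end{proof}

\section{Balanced tournaments and the Carry-over Problem}\label{secMain}

We use the following form of the Local Lemma.

\begin{lemma}\label{local}{\rm(\cite[Chapter 19]{MolRee})}
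Consider finitely many events, each determined by some of a set of independent random variables. Suppose that each event has probability at most $1/8$, and that the probabilities of the events sharing a variable with it sum to at most $1/4$. Then with positive probability none of the events occurs.
\end{lemma}

\begin{theorem}\label{main}
There is an integer $n_0$ such that a balanced tournament of order $n$ exists for every even $n\geq n_0$. Equivalently, for these $n$ the minimum carry-over effects value is $n(n-1)$.
\end{theorem}

\begin{proof}
Take $\cS$ from Lemma \ref{partial}. By Lemmas \ref{start} and \ref{cancel} there is a good plan which fills all the holes and has empty defect. We choose the variables so that none of the following events occurs.
\begin{itemize}
\item[(a)] A given reserved line is not free.
\item[(b)] Two given reserved lines coincide.
\item[(c)] For a given filling, $e$ or $f$ is not in $V_0$, or has a hole in the round of the filling or in an adjacent round.
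\item[(d)] The edges $\{e,f\}$ of two given fillings, in the same round or in consecutive rounds, have a team in common.
\end{itemize}

A reserved line passes through a given point of $Z$ with probability at most $1/p$, since it is spread or has fixed slope and uniform intercept, and no anchor lies in $Z$. So an event of type (a) has probability $O(u/p)$. By Lemma \ref{partial}(2), the same bound holds for an event of type (c), and for the sum of the probabilities of the events of type (d) that involve a given filling.

For type (b), first fix an actual line $\lambda$. There are $O(up)$ reserved lines that are uniform over all lines, and each equals $\lambda$ with probability $1/p^2$. There are $O(u)$ reserved lines anchored at the at most $q$ teams on $\lambda$, and $O(u)$ filling lines with the slope of $\lambda$. Each of these equals $\lambda$ with probability at most $1/p$. So the expected number of reserved lines equal to $\lambda$ is $O(u/p)$.

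Now fix a reserved line $\ell$. By the previous bound, the events of type (b) involving $\ell$ and a line that shares no variable with $\ell$ have total probability $O(u/p)$. Only $O(1)$ reserved lines share a variable with $\ell$, and by (P2) each coincides with $\ell$ with probability at most $1/p$.

By (P3), the events that depend on any one variable therefore have total probability $O(u/p)=o(1)$. Each event depends on $O(1)$ variables, so Lemma \ref{local} applies when $n$ is large. Fix values of the variables for which no event occurs.

The reserved lines are now distinct and free. Give each the arrangement that the plan requires. This changes neither the pairs nor the holes of $\cS$. Then make all the alterations. We check that they do not interfere with one another.

An alteration other than a filling changes edges in rounds $2$, $3$ or $5$ of a block, and its effect depends only on rounds $1$ to $6$ of that block on its own reserved lines. The only lines shared by two such alterations carry one patch in round $2$ and one in round $5$, and these involve disjoint sets of rounds.

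The effect of a filling depends on the edges at $x,x',e,f$ in its own round and the adjacent rounds. Each of these edges lies on the filling line, or on a line that is not free, or in an end round or vertical round. So it is unaffected by the other arrangements and by alterations that are not fillings. By (c) and (d), it is not the edge $\{e,f\}$ of another filling, and the required edges at $e$ and $f$ are present.

Hence every alteration has the effect recorded in the plan. All holes are filled, so we have a cyclic sequence of $n-1$ perfect matchings on $V_0$. The defect is empty, so every edge and every arc on $V_0$ occurs exactly once. This is a balanced tournament of order $n$.
\end{proof}

\end{document}
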